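# Existence range and stability of magnetic solitons in Rabi-coupled Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional Rabi-coupled binary condensate at constant total density, whose moving magnetic solitons have been known from numerical solutions and limiting cases. For every strength of the coupling, we prove that a soliton exists if and only if its speed is below the Landau critical velocity of the spin waves. At each allowed velocity there is a soliton with the symmetry of the $2\pi$ and $0\pi$ solutions of Qu, Tylutki, Stringari and Pitaevskii. We also prove that at every nonzero momentum the lowest energy is attained by a single soliton, and that these minimizers form an orbitally stable set. The Son-Stephanov domain wall is one of them, so it is nonlinearly stable in one dimension even above the critical Rabi coupling.

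## I. Introduction

Binary Bose-Einstein condensates support solitary waves that carry spin while leaving the total density $n$ almost unchanged. This happens when the difference $\delta g=g-g_{12}>0$ of the coupling constants is small compared with $g$. A Rabi coupling $\Omega\ll gn/\hbar$ locks the relative phase of the two components, and the simplest soliton is then the static domain wall of Son and Stephanov [1]. The wall ceases to be a local minimum of the energy at $\hbar\Omega_c=n\delta g/3$.

Qu, Tylutki, Stringari and Pitaevskii [2] computed the moving solutions numerically for several values of $\Omega$. They found $2\pi$ solitons, across which the relative phase winds once, and $0\pi$ solitons, across which it does not wind. The computed branch disappears at the Landau velocity

$$V_L=\sqrt{\hbar\Omega/2m_a}+\sqrt{(\hbar\Omega+n\delta g)/2m_a},$$

where $m_a$ is the atomic mass. They left open the stability of moving solitons for $\Omega\ge\Omega_c$.

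Shamailov and Brand [3] extended the computation to the full Gross-Pitaevskii equations and found the branch dynamically stable for the parameters examined. References [4,5] studied the energetic and transverse instabilities of the wall. The same kinks had been investigated in easy-plane ferromagnets by perturbative, variational and numerical methods [6]. Near $V_L$, small solitons are described by bifurcation theory [7]. Without Rabi coupling the one-dimensional solitons are explicit and the moving ones are orbitally stable [8], and existence at all subsonic speeds in higher dimensions was recently proved [9]. To our knowledge, no existence or nonlinear stability theorem covers moving solitons of large amplitude at general $\Omega>0$.

We prove both kinds of result for every value of $\Omega/\Omega_c$. For existence, we follow the solutions that leave the uniform state, as in the shooting method of Ref. [10], and control them by a reflection argument of Alexandrov type. The shooting can fail only by approaching a periodic solution whose action is not positive, and we show that the relevant periodic solutions have positive action. For stability, we minimize the energy at fixed momentum [11]. This is a weighted isoperimetric problem on the Bloch sphere, similar to the planar problem of Ref. [12]. The main step is to show that splitting into two solitons is never optimal.

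Section II gives the equations and states the results, and Sec. III derives the properties of the solutions that we need. Existence below the Landau velocity is proved in Sec. IV, and nonexistence at and above it in Sec. V. Stability is treated in Sec. VI, and Sec. VII contains the discussion.

## II. Solitons in uniform matter

### A. Equations for the magnetic solitons

We measure lengths in units of $\hbar/\sqrt{2m_an\delta g}$ and velocities in units of $c_s=\sqrt{n\delta g/2m_a}$, and put

$$h=\frac{\hbar\Omega}{n\delta g}=\frac{\Omega}{3\Omega_c},\qquad U=\frac V{c_s},\qquad U_L=\sqrt h+\sqrt{1+h}.$$

Let $\cos\theta$ be the magnetization and $\varphi_A$ the relative phase. At constant density, the Bloch vector $\mathbf m=(\sin\theta\cos\varphi_A,-\sin\theta\sin\varphi_A,\cos\theta)$ obeys the Landau-Lifshitz equation

$$\partial_t\mathbf m=\mathbf m\times(\partial_x^2\mathbf m-m_3\mathbf e_3+h\mathbf e_1).\tag{1}$$

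A profile moving with velocity $U$ satisfies

$$\mathbf m''+|\mathbf m'|^2\mathbf m=\nabla W+U\,\mathbf m\times\mathbf m',\qquad W=\tfrac12m_3^2+h(1-m_1),\tag{2}$$

where $\nabla$ is the gradient on the sphere. These are the equations of Ref. [2] in vector form.

A *soliton* is a nonconstant solution of Eq. (2) with $\mathbf m-\mathbf e_1\in H^1(\mathbb R)$. Since $|\mathbf m'|^2-2W$ is constant, a soliton obeys

$$|\mathbf m'|=f\equiv\sqrt{2W}.\tag{3}$$

We treat $x$ as a time and call $(\mathbf m,\mathbf m')$ the state. An *orbit* is any nonconstant solution of Eqs. (2) and (3). Orbits are analytic, their states lie in a fixed compact set, and they do not reach $\mathbf e_1$ at finite $x$.

The equations are invariant under

$$R_2:(x,m_2)\to(-x,-m_2),\qquad R_3:(x,m_3)\to(-x,-m_3),$$

and under the rotation $\rho=R_2R_3$. The reflection $m_3\to-m_3$ reverses $U$, so we may take $U\ge0$.

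We use polar angles about the uniform state,

$$\mathbf m=(\cos\vartheta,\ \sin\vartheta\cos\phi,\ \sin\vartheta\sin\phi),$$

and define

$$s=\sin^2\frac\vartheta2,\qquad c=1-s,\qquad v=\frac{\vartheta'}{\sin\vartheta},\qquad w=\phi'.$$

Then $m_1=c-s$ and $s'=2scv$, and an orbit satisfies

$$\begin{aligned}
v^2+w^2&=\sin^2\phi+h/c,\\
v'&=2m_1w^2+hs/c-Uw,\\
w'&=\sin\phi\cos\phi+(U-2m_1w)v.
\end{aligned}\tag{4}$$

With $\mathbf j=\mathbf m\times\mathbf m'$, so that $j_1=w\sin^2\vartheta$, we introduce

$$\begin{aligned}
L&=j_3+Um_3=\sin\vartheta\,[v\cos\phi+(U-m_1w)\sin\phi],\\
K&=j_1-2Us=2s(2cw-U).
\end{aligned}\tag{5}$$

The vector product of Eq. (2) with $\mathbf m$ gives

$$L'=hm_2,\qquad K'=m_2m_3.\tag{6}$$

For $U>0$ the zeros of $m_2$ on an orbit are isolated. Otherwise $m_2\equiv0$, so that $L=Um_3$ and hence $\mathbf m$ would be constant.

### B. Energy and momentum

The energy

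$$E=\frac12\int\left(|\mathbf m'|^2+m_3^2+h|\mathbf m-\mathbf e_1|^2\right)dx$$

is the square of a Hilbert norm of $\mathbf m-\mathbf e_1$, equivalent to the $H^1$ norm. The momentum $P$ is the oriented area enclosed by the curve $\mathbf m$, defined modulo $4\pi$. It is smooth in $H^1$, with $\delta P=-\int\mathbf j\cdot\delta\mathbf m\,dx$. It equals $\int2sw\,dx$ if the curve avoids $-\mathbf e_1$. Smooth solutions of Eq. (1) conserve $E$ and $P$.

Equation (2) is the Euler-Lagrange equation of the *action* $E-UP$, whose density is $\Lambda=\frac12|\mathbf m'|^2+W-2Usw$. On an orbit, Eqs. (4) give two expressions for it:

$$\Lambda=4scv^2+Kw,\tag{7}$$

$$\Lambda=(2sv)'+2s^2\left(2w^2-h/c\right).\tag{8}$$

Near $\mathbf e_1$ we use the equal-area coordinates $u=(X,Y)=r(\cos\phi,\sin\phi)$, with $r=2\sqrt s$. Let $D=\mathrm{diag}(\sqrt h,\sqrt{1+h})$, and let $J$ be the rotation by $\pi/2$. Then

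$$\Lambda=\tfrac12|u'|^2+\tfrac12|Du|^2-\tfrac U2Ju\cdot u'+\Lambda_4+O(r^4|u'|^2),\tag{9}$$

where $\Lambda_4=\frac18r^2(r'^2-r^2w^2-Y^2)$.

### C. Main results

Both statements hold for every $h>0$.

**Theorem 1.** *A soliton of velocity $U$ exists if and only if $|U|<U_L$. For each such $U$ there is a soliton with $m_1,m_3$ even and $m_2$ odd. Its relative phase jumps by $0$ or $\pm2\pi$, unless one component vanishes at some point, where the phase is undefined.*

**Theorem 2.** *For every $p\not\equiv0\pmod{4\pi}$, the minimum of $E$ under the constraint $P=p$ is attained on a nonempty set $\mathcal M_p$ of solitons. For every $\epsilon>0$ there is $\delta>0$ such that a solution of Eq. (1) conserving $E$ and $P$, initially within $H^1$ distance $\delta$ of $\mathcal M_p$, stays within distance $\epsilon$ of it. The set $\mathcal M_{2\pi}$ consists of the translates of the two Son-Stephanov walls.*

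## III. Analytical results

Throughout Secs. III and IV we fix $0<U<U_L$.

### A. Tails

Put $\sin\chi=U/U_L$ with $0<\chi<\pi/2$, and let $A=e^{\chi J}D$. Then $A-A^T=UJ$ and $A^TA=D^2$. Solutions of $u'=Au$ therefore solve the linearized equation $u''=D^2u+UJu'$.

The matrix $A$ has positive trace and determinant. By reversibility, the uniform state is hyperbolic. Its unstable manifold $W^u$ is an injectively immersed plane, to which we give its intrinsic topology. Near the origin it is the graph $u'=Au+O(r^2)$. On this local part:

- $G=u\cdot Du$ increases, because $G'=2|Du|^2\cos\chi+O(r^3)$.
- The coordinate axes are crossed with $v>0$ and $w>0$.
- For $0\le\phi\le\pi/2$, we have $w\ge\sqrt h\sin\chi+O(r)$.

The local stable manifold is its image under $R_3$. On it $G$ decreases, and the axes are crossed with $v<0$ and $w>0$.

### B. Orbits in a quadrant

Let $Q=\{m_2>0,\ m_3>0\}$. Its boundary consists of the vertices $\pm\mathbf e_1$ and the open sides $\mathsf a=\{\phi=0\}$ and $\mathsf b=\{\phi=\pi/2\}$. By Eq. (6), $L$ increases strictly along orbits in $\bar Q$. We need four further facts.

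**(i)** *Let $w=0$ at a point of $\bar Q$. If $v>0$, then $w'>0$. If $v<0$ and $L\ge0$, then $w'<0$.*

At such a point $w'=\sin\phi\cos\phi+Uv$ and $|v|>\sin\phi$. The first claim is immediate. In the second case Eq. (5) gives $|v|\cos\phi\le U\sin\phi$, so $\sin\phi\cos\phi\le U\sin^2\phi/|v|<U|v|$.

**(ii)** *An orbit passing through $-\mathbf e_1$ has $j_1<0$ just before and just after.*

If the passage occurs at $x=0$, Eq. (6) gives $j_1=-2hUx^2+O(x^3)$.

**(iii)** *An orbit that stays in $\bar Q$ for all large $x$ tends to $\mathbf e_1$. For each $\epsilon>0$, the orbit segments in $\bar Q$ that end with $s\ge\epsilon$ have bounded duration.*

On the limit set of a half-orbit in $\bar Q$, the monotone quantity $L$ is constant. Hence $m_2\equiv0$ there, and the limit set is the uniform state. This proves the first claim.

It also shows that a backward half-orbit in $\bar Q$ would eventually lie in the local unstable manifold. This is impossible, because $w$ has a positive lower bound there while $\phi$ is bounded. Segments of unbounded duration would converge, along a subsequence, to such a half-orbit.

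**(iv)** *An orbit cannot touch another from the left unless their states agree at the point of contact.*

By Eq. (2), the geodesic curvature is $(U+\partial_\nu f)/f$, where $\nu$ is the left normal. Tangent orbits with the same direction have the same state, by Eq. (3). Suppose the directions are opposite. Measured with the orientation of the first orbit, the curvature of the second is smaller by $2U/f$, so the second lies on the right.

### C. Action of periodic orbits

*Suppose that an orbit crosses $Q$ from $\mathsf a$ to $\mathsf b$ with $w>0$, and that $v=0$ at both ends. Then its action $\int\Lambda\,dx$ is positive.*

Such a segment is one quarter of a periodic orbit. At its start $L=0$, so afterwards $L>0$. In terms of $d=U-m_1w$, this reads

$$d>-v\cot\phi.\tag{10}$$

We first show that $N=cv\sin\phi+w\cos\phi$ is positive before the endpoint. At a zero of $N$ with $0<\phi\le\pi/2$ we have $cv=-w\cot\phi$, and Eqs. (4) give

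$$\frac{N'}{\sin\phi}=-3scv^2-(1-cm_1)w^2+hs+\cos^2\phi-d\,(cw-v\cot\phi).$$

By Eq. (10),

$$d\,(cw-v\cot\phi)\ge(v^2+w^2)\cot^2\phi\ge\cos^2\phi.$$

Also $1-cm_1\ge3sc$ and $c(v^2+w^2)\ge h$. Hence $N'\le-2hs\sin\phi<0$ at every zero, so $N$ has at most one zero. It is positive at the start and vanishes at the endpoint, which proves the claim.

Now divide the segment at the zeros of $v$. At these points $cw^2\ge h$, and the total derivative in Eq. (8) contributes nothing between them. If $v\equiv0$, Eq. (8) already gives the result.

On an interval where $v<0$, Eqs. (4) and (10) yield

$$\frac{(\sqrt c\,w)'}{\sqrt c}=\sin\phi\cos\phi+(d-cw)v\le\left(w^2-\frac hc\right)\cot\phi-cwv.$$

Wherever $cw^2\le h/2$, the right side is at most $-wN/\sin\phi<0$. Once at or below $h/2$, the quantity $cw^2$ could not return to $h$ by the end of the interval. Thus $cw^2>h/2$ throughout, and Eq. (8) gives a positive action.

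On an interval where $v>0$, both $K$ and $s$ increase. Denote initial values by a subscript $0$. If $K_0\ge0$, Eq. (7) gives a positive action. If $K_0<0$, then

$$2cw=U+\frac K{2s}\ge U+\frac{K_0}{2s_0}=2c_0w_0\ge2\sqrt{hc}.$$

So $cw^2\ge h$, and Eq. (8) applies again.

## IV. General solutions below the Landau velocity

### A. Turns and their limits

An *arc* is an orbit segment with the following properties:

- It starts on $\mathsf a$ with $w>0$.
- It then stays in $Q$ until it ends on $\mathsf b$ or tends to $\mathbf e_1$.
- It has $w>0$ wherever $L\ge0$.

Consider two arcs $\gamma_\pm$ starting at the same point with $v=\pm v_0$, where $v_0>0$. Suppose that $\gamma_+$ ends on $\mathsf b$ with $v>0$. Since $L>0$ on $\gamma_+$, it is a graph $s=s_+(\phi)$. Suppose also that $\gamma_-$ either ends with $v<0$ or tends to $\mathbf e_1$, and that it lies *below* $\gamma_+$. By this we mean that $s<s_+(\phi)$ except at the start.

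Then $R_3\gamma_-$ followed by $\gamma_+$ is a single orbit segment, which we call a *turn*. It enters the hemisphere $m_2>0$ through $\rho\mathsf b$ or from $\mathbf e_1$, and exits through $\mathsf b$. Its *gain*, the increase of $s$ from entry to exit, is positive.

*Take a sequence of turns whose exits have $s\ge\epsilon>0$. Along a subsequence, $\gamma_\pm$ converge to arcs, except that $w$ may vanish at the endpoint of the limiting $\gamma_-$. In the limit one of two cases holds:*

(a) *$v_0>0$, and $\gamma_-$ lies below $\gamma_+$, including at its endpoint.*

(b) *$v_0=0$, and $\gamma_-=\gamma_+$ is a segment of the type treated in Sec. III C.*

To prove this, use (iii) to make $\gamma_+$ converge to an orbit segment in $\bar Q$ with $L\ge0$ and $j_1\ge0$.

If this segment were a single point, it would be $-\mathbf e_1$. The signs of $v$ and $w$ at the two ends would then force $\mathbf m'=-f\mathbf e_2$. The arcs $\gamma_-$ would start with limiting velocity $f\mathbf e_2$, so their durations would be bounded below. Their limit would have $m_3=m_3'=0$ and $m_3''=-Uf<0$ at the start, and would leave $\bar Q$. Hence the limiting $\gamma_+$ is not a point, and by (ii) it avoids $-\mathbf e_1$.

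The arcs $\gamma_-$ converge locally uniformly to a segment in $\bar Q$, which also avoids $-\mathbf e_1$. If it is infinite, it tends to $\mathbf e_1$ by (iii). At the common start $w>0$, since otherwise $\gamma_-$ would have $w=0$ and $w'=-Uv_0<0$, and would leave $\bar Q$.

On both limits, $w\ge0$ wherever $L>0$. Suppose that $L\ge0$ and $w\le0$ at an interior point. Since $L>0$ afterwards, we have $w=0$ and $w'\ge0$ there. By (i), $v>0$ and $w'>0$. Just before this point we would then have $w<0$ and $L>0$, which is impossible. The same reasoning excludes $w=0$ at the end of $\gamma_+$, where $v\ge0$.

An interior contact with a side is also impossible, because it would have $w=0$ and $L>0$. On $\mathsf a$, the inequality $L>0$ follows from $w'=Uv\ge0$. Thus the limits are arcs in the stated sense.

If $v_0=0$, the two limits coincide. At their end both $v\ge0$ and $v\le0$, which is case (b).

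If $v_0>0$, they have no common state, as one sees by tracing them back to $\mathsf a$. An interior contact is then excluded by (iv). At a common endpoint, the nonnegative function $s_+(\phi)-s$ on $\gamma_-$ would vanish, so its derivative $w\,ds_+/d\phi-s'$ would be nonpositive. Both $w\,ds_+/d\phi$ and $-s'$ are nonnegative there. Hence $v=0$ on both arcs and their states agree, a contradiction. This gives case (a).

### B. Continuation from the uniform state

The states of $W^u$ with $\mathbf m\in\mathsf b$, $v>0$ and $w>0$ form a one-dimensional submanifold $\Sigma$, transverse to the flow. By Sec. III A, near the origin $\Sigma$ is a single curve ending at the origin. Parametrize the component containing this curve as $q(\sigma)$, $0<\sigma<\infty$, and let $q(0)$ be the origin.

*For every $\sigma>0$, the state $q(\sigma)$ is the exit of a turn with entry $\rho q(\sigma^-)$. Here $\sigma^-$ depends continuously on $\sigma$, and $0\le\sigma^-<\sigma$.*

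First consider an orbit of the local stable manifold lying in $Q$. It cannot leave through $\mathsf a$, so it ends on $\mathsf b$ or tends to $\mathbf e_1$. If $L\ge0$ at some point, it cannot tend to $\mathbf e_1$, and it ends with $w>0$. If also $w\le0$ at that point, the last zero of $w$ would have $v>0$ by (i), contradicting the decrease of $G$. Thus $w>0$ wherever $L\ge0$.

This observation and Sec. III A give the arcs $\gamma_\pm$ for small $\sigma$. They are correctly ordered because $G$ increases on $\gamma_+$ and decreases on $\gamma_-$.

The statement persists under small changes of $\sigma$. If $\sigma^->0$, all its conditions are open conditions on compact segments with transverse crossings. If $\sigma^-=0$, follow $\gamma_-$ into an arbitrarily small part of the local stable manifold and apply the preceding observation there.

Finally, suppose that the statement holds for $\sigma<\sigma_1$, and let $\sigma\to\sigma_1$. Case (b) is excluded because $v>0$ at $q(\sigma_1)$. In case (a), either $\gamma_-$ tends to $\mathbf e_1$, or the limiting entry is $\rho q(\sigma_2)$ with $0<\sigma_2\le\sigma_1$. In the latter situation the entry has $v,w>0$, and the positive gain gives $\sigma_2\ne\sigma_1$. The limit is therefore a turn, and the statement holds for all $\sigma$.

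### C. The continuation ends at a soliton

We claim that $q(\sigma)$ has a limit point in $W^u$ as $\sigma\to\infty$. Suppose instead that it leaves every compact set. Write $s(\sigma)$ for the value of $s$ at $q(\sigma)$.

*Step 1: $s(\sigma)\ge\epsilon>0$ for $\sigma\ge1$.* A turn whose exit is close to $\mathbf e_1$ is everywhere close to it. Indeed, $L$ is uniformly small on its $\gamma_+$. Points of $\gamma_+$ at a fixed distance from $\mathbf e_1$ would give a limiting orbit with $L\equiv0$, and hence $m_2\equiv0$. The arc $\gamma_-$ lies below $\gamma_+$, and earlier turns have smaller exits. So if $s(\sigma)$ is small, the entire backward orbit stays near $\mathbf e_1$. It then lies in the local unstable manifold, and $\sigma$ is small.

*Step 2: $\sigma^-\to\infty$ as $\sigma\to\infty$.* Otherwise there are turns with $\sigma\to\infty$ whose entries lie inside a fixed compact disk about the origin of $W^u$. They cross the boundary of this disk, on which $s$ is bounded below. By (iii), applied to $\gamma_-$ and $\gamma_+$, the time from this crossing to the exit is bounded. The exits then remain in a compact set, a contradiction.

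*Step 3: an upper bound on the action.* Let $S(\sigma)$ be the action of the whole backward orbit of $q(\sigma)$. This orbit consists of turns, so it avoids $-\mathbf e_1$. Since $\phi=\pi/2$ at its endpoint, the first variation formula gives

$$dS=\vartheta'\,d\vartheta,\qquad S(0)=0.$$

The plane curve $\sigma\mapsto(\vartheta,\vartheta')$ starts at the origin. It has no self-intersections, because these coordinates determine the state. For $\sigma>0$ it lies in $(0,\pi)\times(0,\max f]$.

By Step 2 and continuity, every positive parameter equals $\sigma^-$ for some larger $\sigma$. Since gains are positive, the supremum of $\vartheta$ is not attained. There are therefore arbitrarily large $\sigma$ at which $\vartheta$ exceeds all its earlier values. At such a point, close the plane curve by a vertical segment and the horizontal axis. This produces a simple closed curve, and Green's formula gives

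$$|S(\sigma)|\le\pi\max f.\tag{11}$$

*Step 4: a lower bound on the action.* Consider the turns with $\sigma^-\ge1$. By Step 1, (iii) and Sec. IV A, they have bounded duration and stay away from $-\mathbf e_1$. Their actions are therefore bounded.

There is $\delta>0$ such that each of these turns with gain at most $\delta$ has action at least $\delta$. Otherwise a limit would have zero gain and nonpositive action. It would belong to case (b), in contradiction with Sec. III C.

Iterate $\sigma\mapsto\sigma^-$ as long as the result is at least $1$. The iteration stops, because $\sigma-\sigma^-$ has a positive minimum on each compact interval in $[1,\infty)$. By Step 2, it stops in a fixed compact interval, after a number of steps that diverges with $\sigma$. The gains add up to less than $1$, so at most $1/\delta$ of them exceed $\delta$. Hence $S(\sigma)\to\infty$, which contradicts Eq. (11).

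Thus a limit point $q_*\in W^u$ exists. It is neither the origin nor a point of $\Sigma$, because $q$ parametrizes a whole component. By Sec. IV A it has $\mathbf m\in\mathsf b$, $w>0$ and $v\ge0$. Consequently $v=0$, and $q_*$ is fixed by $R_2$.

Its orbit tends exponentially to $\mathbf e_1$ as $x\to-\infty$, and by symmetry as $x\to+\infty$. It is a soliton with $m_1,m_3$ even and $m_2$ odd. At $U=0$ the Son-Stephanov wall is such a soliton.

### D. $2\pi$ and $0\pi$ solitons

The limiting turn ending at $q_*$ belongs to case (a), since a soliton is not periodic. Its entry is $\rho q(\sigma)$ for a finite $\sigma$. Otherwise the preceding argument would give a second center of symmetry, and again a periodic orbit.

Therefore the zeros of $m_2$ are simple, and the values of $s$ at these zeros decrease away from the center. The phase $\varphi_A$ passes an odd multiple of $\pi$ exactly at the zeros with $m_1<0$. Assume that no zero has $m_1=0$, so that neither component vanishes.

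If $m_1(0)>0$, there are no such passages and we have a $0\pi$ soliton. If $m_1(0)<0$, there is an odd number of consecutive passages in alternating directions, and the jump is $\pm2\pi$.

## V. Landau critical velocity

For a soliton, $y=(u,u')$ tends to zero and is square integrable near $+\infty$. The nonlinear terms in its equation are $O(|y|^3)$. The linear exponents satisfy

$$\lambda^4+(U^2-1-2h)\lambda^2+h(1+h)=0.\tag{12}$$

For $U>U_L$ they are imaginary and distinct. In a norm conserved by the linear flow, $|(\ln|y|)'|\le C|y|^2$. The right side is integrable, so $y$ cannot tend to zero.

At $U=U_L$ the sign of the nonlinearity matters. Up to a total derivative, the quadratic part of Eq. (9) is $\frac12|u'-JDu|^2$. When $u'=JDu$, we have $|u'|^2=hr^2+Y^2$ and $w\ge\sqrt h$, so

$$\Lambda_4=\tfrac18r^4(h-2w^2)\le-\tfrac18hr^4.\tag{13}$$

Put $z=(1+h)^{-1/4}X+ih^{-1/4}Y$ and $k=[h(1+h)]^{1/4}$. The equation $u'=JDu$ becomes $z'=ikz$. By Eq. (13), the average of $\mathcal V(z)=-\Lambda_4|_{z'=ikz}$ over the phase of $z$ is $b|z|^4$, with $b>0$.

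Let $\Pi$ be the complex momentum conjugate to $z$. Hamilton's equations have the form

$$\begin{aligned}
z'&=ikz+\alpha\Pi+\beta\bar\Pi+O(|y|^3),\\
\Pi'&=ik\Pi-2\partial_{\bar z}\mathcal V+O(|y|^2|\Pi|+|y|^5),
\end{aligned}$$

where $\beta$ is a constant and $2\alpha=h^{-1/2}+(1+h)^{-1/2}$.

We make the usual normal-form substitutions [7]. Adding $\beta\bar\Pi/(2ik)$ to $z$ removes the term $\beta\bar\Pi$. Adding a cubic polynomial in $z,\bar z$ to $\Pi$ removes the nonresonant terms $z^3$, $z\bar z^2$ and $\bar z^3$. This replaces $2\partial_{\bar z}\mathcal V$ by $4b|z|^2z$ and preserves the form of the errors.

The function $\mathcal G=\frac\alpha2|\Pi|^2+b|z|^4$ then satisfies

$$|\mathcal G'|\le C\left(|y|^2|\Pi|^2+|y|^6\right)\le C'|y|^2\mathcal G.$$

Again $\ln\mathcal G$ stays bounded, so $y$ cannot tend to zero. This completes the proof of Theorem 1.

## VI. Stability of magnetic solitons

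### A. Minimization at fixed momentum

Let $e(p)=\inf\{E:P=p\}$. This function is even. It is subadditive, as one sees by placing two configurations far apart.

Take the trial field $z=\epsilon a(\kappa\epsilon x)e^{ikx}$, with $a\ne0$ real, smooth and compactly supported. Its momentum is a positive multiple of $\epsilon$. By Sec. V,

$$E-U_LP\le\epsilon^3\left[C\kappa\int a'^2-\frac b\kappa\int a^4+o(1)\right]\qquad(\epsilon\to0).$$

This is negative for a fixed small $\kappa$. Subadditivity then gives

$$e(p)<U_L|p|\qquad(p\ne0),\tag{14}$$

and shows that $e$ is Lipschitz continuous.

Consider a sequence with $P_n\to p$ and $E_n\to e(p)$, where $0<|p|\le2\pi$. If it tended uniformly to $\mathbf e_1$, completing the square in Eq. (9) would give $e(p)\ge U_L|p|$, contrary to Eq. (14). After translations, a subsequence therefore converges weakly and locally uniformly to a nonconstant field $\mathbf m^1$. Let $p_1$ be its momentum.

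Cut the fields at two distant points where $\mathbf m^1$ is close to $\mathbf e_1$, and join the cut ends to $\mathbf e_1$. This changes the total energy and momentum arbitrarily little. Lower semicontinuity for the inner part, and continuity of $e$ for the outer part, give

$$e(p)\ge E(\mathbf m^1)+e(p-p_1).$$

If $p_1\equiv p$, then $E(\mathbf m^1)=e(p)$, and the convergence is strong.

Otherwise, repeat the argument with a minimizing sequence for $p-p_1$. With subadditivity, this gives a second nonconstant field $\mathbf m^2$, of momentum $p_2$, such that

$$E(\mathbf m^1)+E(\mathbf m^2)=e(p_1+p_2).\tag{15}$$

We call two nonconstant fields satisfying Eq. (15) an *optimal pair*. Section VI C shows that none exists. Hence every sequence with $P_n\to p$ and $E_n\to e(p)$ is precompact up to translations. Its limits are minimizers, and they are solitons by the Lagrange multiplier rule.

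Stability follows as in Ref. [11]. If it failed, the conservation laws would produce such a sequence at a fixed positive distance from $\mathcal M_p$.

### B. Solitons with magnetization of one sign

Let $0\le U<U_L$. When the eigenvalues $\lambda_1\le\lambda_2$ of $A$ are real, Eq. (4) shows that the eigendirections in $-\pi/2\le\phi\le0$ obey

$$\lambda^2=h+\sin^2\phi,\qquad\sin\phi\cos\phi=-U\lambda.\tag{16}$$

If $\lambda_1<\lambda_2$, we call a tail *slow* or *fast* according to its decay rate. The fast direction is the one closer to the plane $m_2=0$.

*If $m_3$ never vanishes on a soliton, then the eigenvalues are real and distinct, and both tails are slow.*

For complex eigenvalues the tails spiral, so $m_3$ vanishes. For $U=0$, a fast orbit follows the circle $m_2=0$ through $-\mathbf e_1$. By symmetry, it remains to treat $U>0$ and an orbit leaving $\mathbf e_1$ along the direction $\phi_f\in(-\pi/2,0)$ of $\lambda_2$. This includes the case $\lambda_1=\lambda_2$.

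Near $x=-\infty$, Eq. (4) can be written as

$$w'=\Delta-\Gamma w,\qquad \Delta=\sin\phi\cos\phi+U\sqrt{\sin^2\phi+h/c},$$

with $\Gamma\to2\lambda_2$. At $s=0$, the function $\Delta$ is negative only between the two eigendirections.

If $\lambda_1=\lambda_2$, then $\Delta>0$ for $s>0$, and integration from $-\infty$ gives $w>0$. If $\lambda_1<\lambda_2$, the fast orbit has convergent expansions $s=s_1e^{2\lambda_2x}+\cdots$ and $\phi=\phi_f+\phi_1e^{2\lambda_2x}+\cdots$. Substitution gives

$$(8\lambda_2^2-\partial_\phi\Delta)\,\phi_1=s_1\partial_s\Delta>0,$$

with $\partial_\phi\Delta<0$ at $\phi_f$. So $w>0$ initially in this case too.

As long as $-\pi/2<\phi<0$ and $w\ge0$, Eq. (6) gives $L>0$ and $K<0$. Hence $2cw<U$, and Eq. (5) forces $v>0$. The function

$$F=L\sin\phi+\frac{h(4Us-j_1)}{\sin\vartheta}$$

vanishes at $-\infty$ and satisfies

$$F'=Lw\cos\phi+h\vartheta'\left(\frac{Us}c+m_1w\right)>0.$$

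For $m_1<0$, the last bracket is positive because it exceeds $U(2s+m_1)/(2c)=U/(2c)$.

At a first zero of $w$, Eqs. (4) and (5) would give $F=\vartheta'w'\le0$. So $\phi$ keeps increasing. A soliton must leave this quadrant, since $\int m_2\,dx=0$ by Eq. (6). It therefore reaches $m_3=0$, as claimed.

### C. Absence of optimal pairs

By subadditivity, an optimal pair minimizes the total energy among all pairs with the same total momentum. Its members are thus solitons with a common velocity, which we take to satisfy $0\le U<U_L$. Applying $R_2$, $R_3$ or $\rho$ to either member gives another optimal pair.

Suppose that the two curves meet at a point other than $\mathbf e_1$. Exchanging their second halves gives a new optimal pair, whose members must be smooth. The two states then agree at the meeting point, so the solitons are translates of each other.

Fold both curves into $\bar Q$ by $\mathbf m\mapsto(m_1,|m_2|,|m_3|)$. If the folded curves meet away from $\mathbf e_1$, then $\mathbf m^2$ is a symmetry image of $\mathbf m^1$, up to translation. Each soliton has a zero of $m_2$. We distinguish two cases.

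*Both solitons have a zero of $m_3$.* Each folded curve issues from $\mathbf e_1$ and contains a path joining the two closed sides of $\bar Q$ away from $\mathbf e_1$. If the curves were disjoint, each of these paths would lie between $\mathbf e_1$ and the other, which is impossible. Hence $\mathbf m^2$ is an image of $\mathbf m^1$.

It follows that $(\mathbf m^1,R_2\mathbf m^1)$ and $(\mathbf m^1,R_3\mathbf m^1)$ are optimal pairs whose members meet. Thus $\rho\,\mathbf m^1(x)=\mathbf m^1(x+x_0)$ for some $x_0$. For $x_0\ne0$ this makes $\mathbf m^1$ periodic, and for $x_0=0$ it makes it constant. Both are impossible.

*One soliton, say $\mathbf m^1$, has no zero of $m_3$.* By Sec. VI B its tails are slow. Its folded curve runs from $\mathbf e_1$ to $\mathsf b$, and separates the fast direction at $\mathbf e_1$ from $\mathsf a\cup\{-\mathbf e_1\}$.

If $\mathbf m^2$ had a fast tail, it would reach $m_3=0$, so the folded curves would meet. It would then be an image of $\mathbf m^1$, which has no fast tail. Hence the tails of $\mathbf m^2$ are slow too.

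Translate the solitons far apart, applying $\rho$ if necessary. For bounded $x$, their facing tails are then

$$u^{1}=\epsilon e^{-\lambda_1x}(\cos\phi_s,\sin\phi_s),\qquad u^{2}=\epsilon e^{\lambda_1x}(\cos\phi_s,-\sin\phi_s),$$

up to $o(\epsilon)$, where $-\phi_s$ is the slow direction in Eq. (16).

Join the two fields by adding these tails, and cut off the smaller tail on $T\le|x|\le T+1$. Integrating the cross terms of Eq. (9) by parts shows that the total action changes by

$$\left[-2\lambda_1u^1\cdot u^2-U\,Ju^1\cdot u^2\right]_{x=0}=-2\epsilon^2\lambda_1(\lambda_2^2-\lambda_1^2).$$

Here we used Eqs. (12) and (16). The error is $O(\epsilon^2e^{-2\lambda_1T})+o(\epsilon^2)$.

The total momentum changes by $O(\epsilon^2)$. Restore it by a variation of size $O(\epsilon^2)$ in the core of $\mathbf m^1$. This changes the action by $O(\epsilon^4)$, because $\mathbf m^1$ is a critical point. For large $T$ and small $\epsilon$ we obtain a field with momentum $p_1+p_2$ and energy below $e(p_1+p_2)$, a contradiction.

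### D. Son-Stephanov domain wall

Let $\psi$ be the normalized spinor with Bloch vector $\mathbf m$ and zero total current, $\psi^\dagger\psi'=0$. Put $\Psi=(\psi_1+\psi_2)/\sqrt2$, with $\Psi(-\infty)=1$. The geometric phase gives $\Psi(+\infty)=e^{-iP/2}$.

We have $|\Psi|^2=c$, $\psi'\perp\psi$ and $|\psi'|=|\mathbf m'|/2$, so $|\Psi'|=\sqrt s\,|\mathbf m'|/2$. Therefore

$$E-\frac12\int m_3^2\,dx\ge\int2\sqrt{hs}\,|\mathbf m'|\,dx=4\sqrt h\int|\Psi'|\,dx\ge8\sqrt h\left|\sin\frac P4\right|.$$

The right side is the soliton dispersion law of the isotropic chain in a field [13].

At $P=2\pi$, the equality $E=8\sqrt h$ requires $m_3\equiv0$ and $|\mathbf m'|^2=2h(1-m_1)$. The nonconstant solitons with these properties are the walls

$$\varphi_A=\pm4\arctan e^{\sqrt h\,(x-x_0)},$$

which do have $P=2\pi$ and $E=8\sqrt h$. They form $\mathcal M_{2\pi}$, and Theorem 2 is proved.

## VII. Discussion

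The Landau velocity, found in Ref. [2] as the endpoint of a computed branch, is the exact boundary of existence of magnetic solitons for every Rabi coupling. There are no gaps in velocity below it, and no finite-energy solitons at or above it.

Stable minimizers with and without a phase jump occur for every $h$. For $p$ near $2\pi$ they are close to a wall, by compactness, and have a jump of $\pm2\pi$. As $p\to0$ their amplitude vanishes, so they have no jump. Their speed then tends to $U_L$, because the uniform state is hyperbolic at smaller speeds.

The loss of local energy minimality at $\Omega_c$ does not destabilize the wall under conservative one-dimensional dynamics, because lowering its energy requires a change of momentum. This is consistent with the dissipative and transverse instabilities of Refs. [4,5].

All the results concern the uniform constant-density model of Ref. [2]. We have not proved that the minimizers are unique for general $p$, or that they coincide with the symmetric solitons of Sec. IV.
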